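# Achieving the quantum limit of linear waveform estimation at every frequency at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision of a linear quantum sensor is limited by the waveform-estimation Holevo Cramér-Rao Bound. When the two phases of the signal are weighted unequally, the known readouts reach this bound for pure states and at a single frequency, in general with the help of squeezing. We construct a readout that reaches it across a whole band, for any weights and for any stationary Gaussian device, whether detuned, lossy, or multi-port. It consists of a beamsplitter, one time reversal of the optical envelope, a passive filter, and two ordinary homodyne detectors. The time reversal stores a number of modes proportional to the time-bandwidth product. We prove that this scaling is necessary: with asymptotically less quantum memory, no receiver has a broadband advantage over stationary readout, even if it is adaptive or non-Gaussian.

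---

A precision limit is most useful when we know what apparatus reaches it and what that apparatus must cost. For a waveform, the same apparatus has to work at all of the signal's frequencies.

Consider a linear, time-invariant device that imprints a real signal $s(t)$ on $n$ outgoing beams. With $\tilde s(\Omega)=\int dt\,e^{i\Omega t}s(t)$, the $2n$ output quadratures are

$$\hat{\mathbf x}(\Omega)=\hat{\mathbf x}^{(0)}(\Omega)+\chi(\Omega)\,\tilde s(\Omega). \tag{1}$$

The noise is stationary and Gaussian, with zero mean and

$$[\hat{\mathbf x}(\Omega),\hat{\mathbf x}^\dagger(\Omega')]=2\pi\delta(\Omega-\Omega')K,\qquad \langle\{\hat{\mathbf x}^{(0)}(\Omega),\hat{\mathbf x}^{(0)\dagger}(\Omega')\}\rangle=2\pi\delta(\Omega-\Omega')S(\Omega). \tag{2}$$

Here $K$ is the direct sum of $n$ blocks $\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Vacuum has $S=1$, and the uncertainty principle reads $S\pm K\ge0$. We assume that $S$ and $\chi$ are bounded and continuous, and that $\chi\neq0$ on a compact interval $\mathcal B$ of positive frequencies. A receiver is any measurement of the outgoing beams.

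The Quantum Cramér-Rao Bound (QCRB) for this problem [1] is not always reached by quadrature readout [2]. Gardner, Gefen, Haine, Hope, and Chen [3] identified the attainable limit as the Holevo Cramér-Rao Bound (HCRB) [4] and evaluated it for one beam in a pure state (see also Ref. [5]). They showed that a nonstationary measurement can gain up to $\sqrt2$ in signal-to-noise ratio for unequal weights. Their realisations work at one frequency, and the general one needs two squeezed filter cavities at threshold. They left open both the broadband scheme and the need for squeezing.

Ding, Gardner, Gefen, and Chen [6] have since found the HCRB for mixed states of a tuned, single-beam device with equal weights. Where it is better than variational readout [7], their broadband scheme uses frequency-dependent squeezers, and their scheme without squeezers is narrowband.

Can one receiver reach the HCRB at all frequencies, for any device and any weights? Can it be passive? Which resource separates it from stationary readout? We answer these three questions below.

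***Cosine and sine phases across a band***—Let $s_{\mathcal B}$ be the part of the signal with frequencies in $\pm\mathcal B$. For an integration time $T$, the band contains $N\simeq T|\mathcal B|/2\pi$ frequencies $\Omega_j=2\pi j/T$. The cosine and sine phases at these frequencies are

$$A_j+iB_j=\sqrt{2/T}\int_{-T/2}^{T/2}dt\;e^{i\Omega_jt}s_{\mathcal B}(t). \tag{3}$$

We average the figure-of-merit of Ref. [3] over the band:

$$\Sigma_T=\sup_s\frac1N\sum_j\mathbb E\!\left[2w(\Omega_j)(\hat A_j-A_j)^2+2\big(1-w(\Omega_j)\big)(\hat B_j-B_j)^2\right]. \tag{4}$$

The supremum is over finite-energy signals, and the estimates may be biased. The weight $w(\Omega)$ is continuous with values in $(0,1)$, or else is identically $0$ or $1$. We write $\kappa=2\sqrt{w(1-w)}$ and denote averages over $\mathcal B$ by a bar.

***Precision limit of a general device***—At each frequency, the device enters through one function,

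$$f(\beta)=\inf_{\xi^\dagger\chi=1}\xi^\dagger(S+\beta K)\xi,\qquad -1\le\beta\le1. \tag{5}$$

It is concave and continuous. For $|\beta|<1$ it equals $1/F(\beta)$, where $F(\beta)=\chi^\dagger(S+\beta K)^{-1}\chi$. We show in the Supplemental Material (SM) that

$$\lim_{T\to\infty}\ \inf_{\text{receivers}}\Sigma_T=\overline{\Sigma_H},\qquad \Sigma_H=\max_{|\beta|\le1}\left[\frac{1+\kappa}{2}f(\beta)+\frac{1-\kappa}{2}f(-\beta)\right]. \tag{6}$$

For finite-dimensional systems, the reduction of the HCRB to a family indexed by $\beta$ is known [8–11]. Equation (6) is its counterpart for Gaussian fields, and it is the benchmark for our two main results.

The QCRB is $\Sigma_Q=f(0)$. A stationary measurement has equal errors in the two phases, so for any weight it is limited by the equal-weight value

$$\Sigma_S=\max_{|\beta|\le1}f(\beta). \tag{7}$$

Let $\mu=f(0)\,\chi^\dagger S^{-1}KS^{-1}\chi\in[-1,1]$. Then $\Sigma_H<\Sigma_S$ exactly when $w\ne\frac12$ and $\mu\neq0$. Moreover,

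$$\sup_{|\beta|<1}\frac{(1-\beta^2)(1+\kappa\mu\beta)}{1-\mu^2\beta^2}\ \le\ \frac{\Sigma_H}{\Sigma_Q}\ \le\ 1+\kappa|\mu|, \tag{8}$$

with equality on the left for pure states. The gap found in Ref. [3] is therefore the smallest possible at a given $\mu$.

***Broadband measurement scheme***—Add one vacuum beam to the $n$ outputs, and let $\hat a_\pm$ be the column of annihilation operators of these beams at the sideband $\pm\Omega$. The SM gives commuting linear estimates $\hat A(\Omega)$ and $\hat B(\Omega)$ that attain $\Sigma_H$. Write them as

$$\hat A=\psi_A^\dagger\begin{pmatrix}\hat a_+\\ \hat a_-\end{pmatrix}+\text{H.c.},\qquad \hat B=\psi_B^\dagger\begin{pmatrix}\hat a_+\\ \hat a_-\end{pmatrix}+\text{H.c.} \tag{9}$$

Because they commute, $\psi_A^\dagger\psi_B$ is real. The Gram-Schmidt process therefore expresses $\psi_A$ and $\psi_B$ as *real* combinations of orthonormal vectors $m_1(\Omega)$ and $m_2(\Omega)$. It suffices to measure $\hat c_r+\hat c_r^\dagger$ for $r=1,2$ and every $\Omega\in\mathcal B$, where $\hat c_r=m_r^\dagger(\hat a_+,\hat a_-)^{\mathsf T}$.

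The difficulty is that $\hat c_r$ weights the two sidebands unequally, whereas homodyne detection weights them equally. A modulated local oscillator corrects this at one frequency [3,12]. We instead balance the sidebands at all frequencies by reversing half of the light in time:

1. Mix each beam with vacuum on a 50:50 beamsplitter, giving $\hat b=(\hat a+\hat a^{\rm vac})/\sqrt2$ and $\hat d=(\hat a-\hat a^{\rm vac})/\sqrt2$.
2. Reverse the envelope in one arm, $\hat d(t)\mapsto\hat d(-t)$. This exchanges $\hat d_+$ and $\hat d_-$.
3. Send both arms through a passive time-invariant filter with unitary transfer matrix $U(\omega)$.
4. Measure the amplitude quadratures $\hat y_1(t)$ and $\hat y_2(t)$ of the first two filter outputs, using unmodulated local oscillators.

Step 2 involves no phase conjugation. It conserves photon number and is the ideal operation of a last-in, first-out optical memory [13,14].

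The filter receives $(\hat b_+,\hat d_-)$ at $+\Omega$ and $(\hat b_-,\hat d_+)$ at $-\Omega$. Choose row $r$ of $U(\Omega)$ to be $m_r^\dagger$, and row $r$ of $U(-\Omega)$ to be $m_r^\dagger$ with its two blocks exchanged. These rows are orthonormal, so they extend to unitary matrices. The outputs are

$$\hat o_r(\Omega)=m_r^\dagger\begin{pmatrix}\hat b_+\\ \hat d_-\end{pmatrix}=\frac{\hat c_r+\hat\nu_r}{\sqrt2},\qquad \hat o_r(-\Omega)=m_r^\dagger\begin{pmatrix}\hat d_+\\ \hat b_-\end{pmatrix}=\frac{\hat c_r-\hat\nu_r}{\sqrt2}, \tag{10}$$

where $\hat\nu_r=m_r^\dagger(\hat a^{\rm vac}_+,-\hat a^{\rm vac}_-)^{\mathsf T}$. Since $\hat y_r(\Omega)=[\hat o_r(\Omega)+\hat o_r(-\Omega)^\dagger]/\sqrt2$, the cosine transform of each photocurrent is

$$\int dt\,\cos(\Omega t)\,\hat y_r(t)=\tfrac12\left[\hat c_r(\Omega)+\hat c_r(\Omega)^\dagger\right]\qquad\text{for all }\Omega\in\mathcal B. \tag{11}$$

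The vacuum admitted in step 1 has cancelled. This is our first main result: *the passive receiver above attains the HCRB exactly and simultaneously at every frequency in the band, for every device in Eq. (1) and every weight $w(\Omega)$.*

The ideal reversal and filter are not causal. The SM shows that, for any $\epsilon>0$ and all large $T$, a causal passive version achieves $\Sigma_T\le\overline{\Sigma_H}+\epsilon$ with exactly unbiased estimates. It stores $O(nN)$ modes, and its filter is a finite network of beamsplitters and delays that does not depend on $T$.

For equal weights, steps 1 and 2 can be omitted. The optimal estimates then have the form $\hat A+i\hat B=\psi_+^\dagger\hat a_++(\psi_-^\dagger\hat a_-)^\dagger$, and commutativity gives $\|\psi_+\|=\|\psi_-\|$. A filter with first row $\psi_\pm^\dagger/\|\psi_\pm\|$ at $\pm\Omega$, followed by one homodyne detector, therefore attains $\Sigma_S$. This is a form of spectral mode matching [15]. For a single beam, the filter only shifts the sideband phases and attenuates at most one sideband of each pair. The squeezers in the broadband scheme of Ref. [6] are thus not needed.

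***Necessity of quantum memory***—Could a better modulation pattern, feedforward, or photon counting replace the storage in step 2? To cover all such possibilities, cut the experiment at $t=0$.

Suppose that everything carried across the cut consists of an unlimited classical record and a quantum system $M$. Their joint state depends only on $s(t<0)$, and the later evolution depends on the signal only through $s(t>0)$. The system $M$ includes the internal modes of the device and any ancillae correlated with the past. The receiver is otherwise arbitrary.

Our second main result, proved in the SM, is the following. *Fix a constant weight $w\in[0,1]$ and $\epsilon>0$. There is a $c_\epsilon>0$ such that, for all large $T$,*

$$\Sigma_T\le\overline{\Sigma_S}-\epsilon\quad\Longrightarrow\quad H(M)\ge c_\epsilon N. \tag{12}$$

*Here $H(M)$ is the von Neumann entropy of $M$ when the device is driven by a Gaussian random signal, specified in the SM, whose covariance is bounded independently of $T$.*

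A register of $q$ qubits has entropy at most $q\ln2$, and $k$ modes with mean occupation $\bar n$ have entropy at most $k[1+\ln(1+\bar n)]$. A fixed set of cavities, with photon numbers polynomial in $N$, therefore has $H(M)=O(\log N)$. With a device and receiver of this kind, no modulation or detection strategy beats stationary readout over a band at long times. In particular, the schemes of Ref. [3] cannot be made broadband. Since our receiver stores $O(nN)$ modes of bounded mean occupation, its memory has the optimal scaling in $N$.

The reason for Eq. (12) is that the $A_j$ describe the even part of the signal and the $B_j$ the odd part. Favouring one over the other requires correlated errors at $t$ and $-t$. Classical information cannot supply these correlations, because conditioning on it leaves the two halves of the signal independent. A two-mode precedent is the advantage of joint measurements on phase-conjugate coherent states [16,17]. Memory advantages in other sensing tasks appear in Ref. [18].

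***Detuned interferometry***—For the interferometer of Ref. [3], $S=1$ and $|\mu|=2\Delta\Omega/(\gamma^2+\Delta^2+\Omega^2)$, with $\Delta=2\pi\times3$ kHz and $\gamma=2\pi\times42$ Hz. At $w=1$, our receiver reduces the variance relative to the best stationary readout by

$$\frac{\Sigma_S}{\Sigma_H}=\frac{2}{1+\sqrt{1-\mu^2}}. \tag{13}$$

This is $1.11$, $1.44$, $1.97$, and $1.56$ at $1$, $2$, $3$, and $4$ kHz, and all of these gains are obtained in the same run. A uniform receiver efficiency $\eta$ multiplies the variance by $1/\eta$. An advantage over lossless stationary readout thus survives wherever $\eta>(1+\sqrt{1-\mu^2})/2$.

Equation (6) also covers injected squeezing with output loss. Suppose that the noise and signal ellipses are aligned, so that $S=\mathrm{diag}(S_1,S_2)$ and, up to a phase, $\chi=(\chi_1,i\chi_2)^{\mathsf T}$, with $S_1<1$ and $\chi_1\ge\chi_2\ge0$. With $P_r=\chi_r^2/S_r$ and $b=-\beta/\sqrt{S_1S_2}$,

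$$F=\frac{P_1+P_2-2b\sqrt{P_1P_2}}{1-b^2}. \tag{14}$$

The minimum is $P_1$, at $b=\sqrt{P_2/P_1}$, where $|\beta|=S_1\chi_2/\chi_1<1$. The gain at $w=1$ is therefore $1+P_2/P_1$. For 10 dB of injected squeezing and 10% loss, $S_1=0.19$ and $S_2=9.1$, so it is at most about $2\%$. With this alignment, squeezing leaves little for nonstationary readout to add.

***Conclusions***—A passive receiver with one time reversal attains the waveform-estimation HCRB across a band for any stationary Gaussian device. This settles the questions of broadband readout and of squeezing raised in Ref. [3]. The resource behind any broadband nonstationary gain is quantum memory proportional to the time-bandwidth product.

Equation (12) concerns the estimation of a whole band and does not restrict the estimation of a few template amplitudes. We have not found the best constant $c_\epsilon$ or assessed whether a suitable memory is practical for gravitational-wave detectors.

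---

# Supplemental Material

## I. The lower bound

Here we prove that no receiver does better than Eq. (6). Write $\langle h,k\rangle=\int h^*k\,dt$, and let $F_\beta$ be multiplication by $F(\beta,\Omega)$ in the frequency domain.

The condition $S\pm K\ge0$ implies $S^{-1}\le KSK$ and $S+\beta K\ge(1-|\beta|)S$. Hence $F_\beta$ is bounded, uniformly for $|\beta|\le\beta_0<1$. Since $S(-\Omega)=S(\Omega)^*$, $\chi(-\Omega)=\chi(\Omega)^*$, and $K^*=-K$, we also have $F(\beta,-\Omega)=F(-\beta,\Omega)$.

### A. A Bayesian inequality

We combine the van Trees argument [19] with the $\beta$-inner product [9]. Related Bayesian bounds are given in Ref. [20].

Let $s$ be a known signal plus a random element $s'$ of a finite-dimensional real space $\mathcal V$. The orthonormal coordinates of $s'$ are independent centred Gaussians of variance $\sigma^2$. Let $\hat z$ be any estimate of $z=\langle h,s\rangle$, where $h$ may be complex. For every nonzero $k$ in the complex span of $\mathcal V$ and every $|\beta|<1$,

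$$2\,\mathbb E|\hat z-z|^2\ \ge\ \frac{|\langle h,k\rangle|^2}{\langle k,F_\beta k\rangle+\|k\|^2/(2\sigma^2)}. \tag{S1}$$

By truncation, it suffices to prove this for bounded $\hat z$. After a Naimark dilation, $\hat z$ is the outcome of a bounded normal operator $Z$.

Let $R(u)=\int dt\,u^{\mathsf T}(\hat{\mathbf x}-\langle\hat{\mathbf x}\rangle)$. A Gaussian state satisfies [4]

$$\langle\{Z,R(u)\}\rangle=D_{Su}\langle Z\rangle,\qquad\langle[Z,R(u)]\rangle=D_{Ku}\langle Z\rangle, \tag{S2}$$

where $D_d$ is the derivative with respect to the mean field along $d$, extended complex-linearly. These identities say that the symmetric logarithmic derivative and the generator of a displacement are linear in the field.

Choose $\tilde u=(S+\beta K)^{-1}\chi\tilde k$. Then

$$(1+\beta)\langle ZR(u)\rangle+(1-\beta)\langle R(u)Z\rangle=\partial_k\langle Z\rangle, \tag{S3}$$

where $\partial_k$ is the derivative with respect to the signal along $k$. Define the positive semidefinite form

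$$(X,Y)_\beta=\mathbb E_s\!\left[(1+\beta)\langle X^\dagger Y\rangle+(1-\beta)\langle YX^\dagger\rangle\right].$$

Set $X=(Z-z)^\dagger$ and $Y=R(u)+\ell/2$, where $\ell=-\sigma^{-2}\int ks'\,dt$ is the logarithmic derivative of the prior along $k$. Equation (S3) and integration by parts give

$$(X,Y)_\beta=\mathbb E_s\,\partial_k\langle Z\rangle-\mathbb E_s\,\partial_k(\langle Z\rangle-z)=\langle h,k\rangle.$$

Normality of $Z$ gives $(X,X)_\beta=2\,\mathbb E|\hat z-z|^2$. Equation (2) gives $(Y,Y)_\beta=\langle k,F_\beta k\rangle+\|k\|^2/(2\sigma^2)$. The Cauchy-Schwarz inequality now yields Eq. (S1).

### B. The long-time limit

Let $e_{j,\pm}(t)=T^{-1/2}e^{\mp i\Omega_jt}$ on $[-T/2,T/2]$ and zero elsewhere. Let $P_{\mathcal B}$ be the band-pass projector, and set

$$\alpha_\pm=\frac{\sqrt w\pm\sqrt{1-w}}{\sqrt2},\qquad\alpha_\pm^2=\frac{1\pm\kappa}{2}. \tag{S4}$$

The $j$th term of Eq. (4) is $2\,\mathbb E|\hat z-z|^2$ for $z=\sqrt wA_j+i\sqrt{1-w}B_j$. This corresponds to $h=P_{\mathcal B}(\alpha_+e_{j,+}+\alpha_-e_{j,-})$.

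Take $\mathcal V$ to be the span of the real and imaginary parts of all the $e_{j,\pm}$. The supremum in Eq. (4) is at least the prior average. Apply Eq. (S1) to each term, with its own $\beta$ and with

$$k=\alpha_+f(\beta,\Omega_j)\,e_{j,+}+\alpha_-f(-\beta,\Omega_j)\,e_{j,-},$$

and let $\sigma\to\infty$.

The power spectra of $e_{j,\pm}$ are Fejér kernels centred at $\pm\Omega_j$. As $T\to\infty$ with $\Omega_j$ tending to an interior point of $\mathcal B$, both $\langle h,k\rangle$ and $\langle k,F_\beta k\rangle$ tend to $\alpha_+^2f(\beta)+\alpha_-^2f(-\beta)$. Taking the supremum over $\beta$ and applying Fatou's lemma to the band average gives $\liminf\Sigma_T\ge\overline{\Sigma_H}$ for any sequence of receivers.

### C. The gap to the QCRB

The matrix $\Lambda=S^{-1/2}KS^{-1/2}$ has spectrum in $[-1,1]$. In the unit vector proportional to $S^{-1/2}\chi$, the mean of $\Lambda$ is $\mu$ and the mean of $(1+\beta\Lambda)^{-1}$ is $F(\beta)/F(0)$.

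The function $\lambda\mapsto(1+\beta\lambda)^{-1}$ is convex. Jensen's inequality and the chord between $\lambda=\pm1$ give

$$\frac1{1+\beta\mu}\le\frac{F(\beta)}{F(0)}\le\frac{1-\beta\mu}{1-\beta^2}. \tag{S5}$$

Substitution in Eq. (6) gives Eq. (8). Pure states have $\Lambda^2=1$, so the chord is exact for them.

Finally, $f'(0)=\mu f(0)$. If $\mu=0$, concavity gives $\Sigma_Q=\Sigma_H=\Sigma_S$. If $\mu\ne0$, all maximisers of $f$ lie strictly on one side of zero. Then $f(\beta)$ and $f(-\beta)$ cannot both equal $\Sigma_S$, so $\Sigma_H<\Sigma_S$ whenever $\kappa<1$.

## II. The optimal estimates

Here we construct the estimates in Eq. (9) and complete the proof of Eq. (6).

### A. One frequency

Normalise the sidebands as discrete modes, so that $\langle\hat{\mathbf x}\rangle=\chi(A+iB)/\sqrt2$. For complex vectors with $u^\dagger\chi=v^\dagger\chi=1$, the observables $\sqrt2\,\mathrm{Re}(u^\dagger\hat{\mathbf x})$ and $\sqrt2\,\mathrm{Im}(v^\dagger\hat{\mathbf x})$ are unbiased for $A$ and $B$. Their variances are $u^\dagger Su/2$ and $v^\dagger Sv/2$. Their commutator is $i\zeta$, with $\zeta=\mathrm{Re}(u^\dagger Kv)$.

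Following Holevo [4], cancel the commutator using a sideband $(\hat x_0,\hat p_0)$ of the added vacuum beam:

$$\hat A=\sqrt2\,\mathrm{Re}(u^\dagger\hat{\mathbf x})+\lambda_A\hat x_0,\qquad\hat B=\sqrt2\,\mathrm{Im}(v^\dagger\hat{\mathbf x})+\lambda_B\hat p_0,\qquad\lambda_A\lambda_B=-\zeta. \tag{S6}$$

For $0<w<1$, choose $\lambda_A\ge0$ with $w\lambda_A^2=(1-w)\lambda_B^2$. The ancilla then adds $\kappa|\zeta|$ to the weighted error.

Put $\xi_\pm=(\sqrt w\,u\pm\sqrt{1-w}\,v)/\sqrt2$. The constraints become $\xi_\pm^\dagger\chi=\alpha_\pm$, and $\kappa\zeta=\xi_+^\dagger K\xi_+-\xi_-^\dagger K\xi_-$. The weighted error is therefore

$$\max_{|\beta|\le1}\left[\xi_+^\dagger(S+\beta K)\xi_++\xi_-^\dagger(S-\beta K)\xi_-\right]. \tag{S7}$$

The bracket is convex in $\xi_\pm$ and affine in $\beta$, which ranges over a compact interval. The minimax theorem allows us to minimise over $\xi_\pm$ first, and Eq. (5) then gives $\Sigma_H$.

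Since $S>0$, Eq. (S7) is a positive definite quadratic form plus a nonnegative term, so the minimum is attained. We can choose minimisers measurably in $\Omega$, and they are bounded on $\mathcal B$ because $S^{-1}$ and $\Sigma_H$ are bounded.

For $w=1$, only $\hat A$ is needed, with $u=f(0)S^{-1}\chi$ and $\lambda_A=0$. The case $w=0$ is analogous.

For $w=\frac12$, we have $\alpha_-=0$ and may take $\xi_-=0$, so $u=v$. The ancilla enters $\hat A+i\hat B$ as an annihilation operator if $\zeta<0$ and as a creation operator if $\zeta>0$. Taking it from the upper or lower sideband, respectively, gives the equal-weight form used in the Letter.

### B. The whole band

Different positive frequencies involve different modes. Equation (S6) thus defines commuting fields $\hat A(\Omega)$ and $\hat B(\Omega)$, which we scale to have means $\mathrm{Re}\,\tilde s(\Omega)$ and $\mathrm{Im}\,\tilde s(\Omega)$.

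Let $g_j^A$ and $g_j^B$ be the normalised cosine and sine windows in Eq. (3). The first is even and has a real transform, while the second is odd and has an imaginary transform. Hence

$$\hat A_j=\int_{\mathcal B}\frac{d\Omega}{\pi}\,\tilde g_j^A\,\hat A(\Omega),\qquad\hat B_j=\int_{\mathcal B}\frac{d\Omega}{\pi}\,\mathrm{Im}(\tilde g_j^B)\,\hat B(\Omega) \tag{S8}$$

are unbiased for every signal. With $V_A=u^\dagger Su+\lambda_A^2$, we have $2\,\mathrm{Var}\hat A_j=\int_{\mathcal B}|\tilde g_j^A|^2V_A\,d\Omega/\pi$, and likewise for $B$.

The averaged kernel $N^{-1}\sum_j|\tilde g_j^A|^2/\pi$ is uniformly bounded by Bessel's inequality. It tends to $1/|\mathcal B|$ at interior points of the band, as does the kernel for $B$. For constant $w$, dominated convergence gives $\Sigma_T\to\overline{wV_A+(1-w)V_B}=\overline{\Sigma_H}$. For continuous $w$, the kernel weighted by $w(\Omega_j)$ tends to $w(\Omega)/|\mathcal B|$, and the same conclusion follows.

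## III. A causal realisation

Here we replace the ideal components by causal ones. A passive network acts unitarily on temporal mode functions. Call the ideal unitary $\mathcal U$. Each estimate in Eq. (S8) is the quadrature of a mode function $\Psi_j$ with $\tilde\Psi_j=\tilde g_j\,\varphi$. The vector function $\varphi(\omega)$ is bounded, supported in $\pm\mathcal B$, and independent of $j$ and $T$.

### A. Finite storage

By the bound on the averaged kernel, changing $\varphi$ slightly in mean square changes the $\Psi_j$ slightly in mean square over $j$. For continuous $\varphi$, concentration of the Fejér kernel shows that $\Psi_j$ approaches the span of the $e_{j,\pm}$ in each beam. The same therefore holds for our $\varphi$, in mean square over $j$.

It thus suffices to keep these $2N$ modes of each beam and replace the rest by vacuum. In one arm, light entering at $t\in[-T/2,T/2]$ is released at $T-t$. In the other, it is released at $T+t$. Both operations are causal, and together they implement step 2 up to a common delay.

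### B. A finite filter

We use the standard density argument for polynomial loops [21]. Add an unused port so that $\det U=1$, and write $U=e^{G}$ with $G(\omega)$ bounded, measurable, traceless, and anti-Hermitian. Approximate $G$ in mean square on $\pm\mathcal B$ by a trigonometric polynomial of the same type.

The dyads $pq^\dagger$ formed from orthonormal pairs $p,q$ span the traceless matrices. The polynomial is therefore a finite real combination of terms

$$e^{i\omega\tau}pq^\dagger-e^{-i\omega\tau}qp^\dagger.$$

The exponential of each term is a beamsplitter between $p$ and $q$, conjugated by a delay $\tau$ on $p$. Up to a common delay, an advance of $p$ is a delay of all the other ports. The Lie-Trotter formula then approximates $U$ in mean square, up to a common delay, by a finite causal network.

### C. Removing the bias

Let $\mathcal U'$ be the resulting network with its common delay removed. The ideal post-processing now measures the quadrature of $\Psi_j'=\mathcal U'^\dagger\mathcal U\Psi_j$. By Secs. III A and III B, the mean $\delta^2$ of $\|\Psi_j'-\Psi_j\|^2=\|(\mathcal U-\mathcal U')\Psi_j\|^2$ can be made arbitrarily small for all large $T$.

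To remove the remaining bias, send a fraction $\eta_0$ of the light to an ordinary heterodyne detector before the receiver. Its record gives an unbiased estimate of the mean quadrature of $\Psi_j-\Psi_j'$, with variance $O(\|\Psi_j-\Psi_j'\|^2/\eta_0)$. Add this to the main estimate divided by $\sqrt{1-\eta_0}$.

The sum is unbiased for every signal. Its root-mean-square error exceeds the ideal one by $O(\sqrt{\eta_0}+\delta/\sqrt{\eta_0})$. Choosing first $\eta_0$ and then $\delta$ small gives $\Sigma_T\le\overline{\Sigma_H}+\epsilon$.

## IV. The memory bound

Here we prove Eq. (12). Entropies are in nats.

### A. The random signal

Let $\phi_j^-$ and $\phi_j^+$ be the restrictions of $\sqrt2\,g_j^A$ to $t<0$ and $t>0$. These $2N$ functions are orthonormal. Set

$$s_A=\sum_j(\theta_j^-\phi_j^-+\theta_j^+\phi_j^+),$$

with independent centred Gaussian coefficients of variance $\sigma^2$. Define $s_B$ independently in the same way from the $g_j^B$. We drive the device with $s=s_A+s_B$, whose covariance is at most $2\sigma^2$.

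We bound the average of $2\,\mathbb E(\hat A_j-A_j)^2$ with $s_B$ revealed to the estimator. Exchanging cosines and sines gives the same bound for the $B_j$. The bound then holds for $\Sigma_T$ at any constant $w$.

Given $s_B$, the phase $A_j$ equals $(\theta_j^-+\theta_j^+)/\sqrt2$ plus a known term and a remainder. The remainder has mean square at most $\sigma^2\|(1-P_{\mathcal B})g_j^A\|^2$. Its average over $j$ is $o(1)$, so by the triangle inequality we may drop it.

### B. Correlations across the cut

Let $Y_0$ consist of $s_B$ and the classical record at $t=0$. Let $Y_1$ be the later record, including the estimates. Given $Y_0$, the pair $(\theta^+,Y_1)$ is the outcome of a measurement on $M$ that does not depend on $\theta^-$. Holevo's bound on accessible information [22] and concavity of the entropy give

$$I(\theta^-:\theta^+\,|\,Y_0Y_1)\le I(\theta^-:\theta^+Y_1\,|\,Y_0)\le H(M). \tag{S9}$$

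We turn this into a bound on individual pairs by the wringing technique [23]. Fix $0<\rho<1$ and $L=\lceil\rho N\rceil$. For any ordering $j_1,j_2,\dots$ of the frequencies, the chain rule gives

$$\sum_{l=1}^{L}I\big(\theta^-_{j_l}:\theta^+_{j_l}\,\big|\,Y_0,Y_1,\theta^\pm_{j_1},\dots,\theta^\pm_{j_{l-1}}\big)\le H(M). \tag{S10}$$

Average over orderings and over $l$. There is then a fixed set $\mathcal R$, with $|\mathcal R|\le\rho N$, such that $I_j=I(\theta_j^-:\theta_j^+|Y)$ has average at most $H(M)/(\rho N)$ over $j\notin\mathcal R$. Here $Y=(Y_0,Y_1,\theta^\pm_{\mathcal R})$.

Let $\varepsilon_j^\pm=\theta_j^\pm-\mathbb E[\theta_j^\pm|Y]$. Let $P$ be the law of $(\theta_j^-,\theta_j^+,Y)$. Let $Q$ have the same $(\theta_j^\pm,Y)$ marginals but make the two coefficients independent given $Y$. For $\Theta=\theta_j^-\theta_j^+$,

$$\mathbb E[\varepsilon_j^-\varepsilon_j^+]=\mathbb E_P\Theta-\mathbb E_Q\Theta.$$

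We have $\mathbb E_P\Theta^2=\sigma^4$ and, by Cauchy-Schwarz, $\mathbb E_Q\Theta^2\le3\sigma^4$. Also, $\int(\sqrt{dP}-\sqrt{dQ})^2\le D(P\|Q)=I_j$. Factoring $dP-dQ$ as a difference of squares and using Cauchy-Schwarz again gives

$$\big|\mathbb E[\varepsilon_j^-\varepsilon_j^+]\big|\le\sqrt{2I_j\,(\mathbb E_P\Theta^2+\mathbb E_Q\Theta^2)}\le\sigma^2\sqrt{8I_j}. \tag{S11}$$

The conditional mean minimises the squared error. Discarding the terms in $\mathcal R$, we obtain

$$\frac1N\sum_j2\,\mathbb E\left(\hat A_j-\frac{\theta_j^-+\theta_j^+}{\sqrt2}\right)^2\ge\frac1N\sum_{j\notin\mathcal R}\mathbb E\left[(\varepsilon_j^-)^2+(\varepsilon_j^+)^2\right]-2\sigma^2\sqrt{\frac{8H(M)}{\rho N}}, \tag{S12}$$

where the known term has been subtracted from $\hat A_j$.

### C. Each half is an equal-weight problem

Let $\Pi$ project onto $\mathcal V=\mathrm{span}\{\phi_j^+:j\notin\mathcal R\}$, and let $\varepsilon^+=\sum_{j\notin\mathcal R}\varepsilon_j^+\phi_j^+$.

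For each even integer $b$ with $\Omega_b\in\mathcal B$, set $k_b=\sqrt{2/T}\,e^{-i\Omega_bt}$ on $[0,T/2]$. There are $N/2+O(1)$ such functions, and together with their conjugates they are orthonormal. Since $\varepsilon^+$ is real and lies in $\mathcal V$, Bessel's inequality gives

$$\sum_{j\notin\mathcal R}(\varepsilon_j^+)^2\ge\sum_b2\,|\langle\Pi k_b,\varepsilon^+\rangle|^2. \tag{S13}$$

The cosines with all indices $j\ge0$ form a complete orthogonal basis on $[0,T/2]$. After normalisation, their overlaps with $k_b$ are $O(1/|j-b|)$ for $j\ne b$. Let $d_b=\|(1-\Pi)k_b\|$. Indices outside the band contribute $O(\log N)$ to $\sum_bd_b^2$, and each index in $\mathcal R$ contributes at most $1$. Thus

$$\sum_bd_b^2\le\rho N+O(\log N). \tag{S14}$$

Condition on $s_B$, $\theta^-$, and $\theta^+_{\mathcal R}$, and apply Eq. (S1) with $h=k=\Pi k_b$. For $|\beta|\le\beta_0<1$, we have $\|\Pi k_b\|^2=1-d_b^2$ and, uniformly in $b$ and $\beta$,

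$$\langle\Pi k_b,F_\beta\Pi k_b\rangle=F(\beta,\Omega_b)+O(d_b)+o(1).$$

It follows that

$$2\,\mathbb E|\langle\Pi k_b,\varepsilon^+\rangle|^2\ge\max_{|\beta|\le\beta_0}\frac1{F(\beta,\Omega_b)+1/(2\sigma^2)}-Cd_b-o(1), \tag{S15}$$

where $C$ depends only on the device, $\sigma$, and $\beta_0$. The same argument applies on $[-T/2,0]$.

### D. Combining the bounds

The two halves supply $N+O(1)$ terms of the form (S15). By Eq. (S14) and Cauchy-Schwarz, their $d_b$ sum to at most $N(\sqrt{2\rho}+o(1))$. Equation (S12) therefore gives

$$\Sigma_T\ \ge\ \overline{\max_{|\beta|\le\beta_0}\frac1{F(\beta)+1/(2\sigma^2)}}\ -\ C\sqrt{2\rho}\ -\ 2\sigma^2\sqrt{\frac{8H(M)}{\rho N}}\ -\ o(1), \tag{S16}$$

where the $o(1)$ does not depend on the receiver.

By monotone convergence, the first term tends to $\overline{\Sigma_S}$ as $\beta_0\to1$ and $\sigma\to\infty$. Fix $\beta_0$ and $\sigma$ so that it exceeds $\overline{\Sigma_S}-\epsilon/4$. Then fix $\rho$ so that $C\sqrt{2\rho}\le\epsilon/4$, and take $T$ large enough that the $o(1)$ is below $\epsilon/4$.

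If $\Sigma_T\le\overline{\Sigma_S}-\epsilon$, the term containing $H(M)$ must be at least $\epsilon/4$. This is Eq. (12), with $c_\epsilon=\rho\epsilon^2/(512\sigma^4)$.
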